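\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\sep}{\operatorname{sep}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spec}{\operatorname{Spec}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Noether's bound up to a bounded Frobenius power]
{Noether's bound holds in the modular case up to a bounded Frobenius power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group with Sylow $p$-subgroup $P$. If $P\ne 1$, then in
characteristic $p$ the degrees of generating invariants cannot be bounded in
terms of $G$. We show that a fixed power of the Frobenius map repairs this
failure: there is a power $Q$ of $p$, depending only on $|P|$, such that in
every representation the $Q$-th power of every invariant is a polynomial in
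the invariants of degree at most $|G|$. The same holds for actions on
arbitrary commutative algebras. With degrees less than $2|G|$ one can take
$Q=|P|^2$ in general and $Q=|P|$ for permutation modules, and both exponents
are optimal. We also characterize the separating Noether number as the least
degree for which a uniform exponent exists. Finally, we prove that if
$p^k\ge n$, then the $p^k$-th power of a multisymmetric polynomial in $n$
vectors is a polynomial in the elementary ones.
\end{abstract}

\maketitle

\section{Introduction}
Consider a finite group $G$ acting linearly on a finite dimensional vector
space $V$ over an algebraically closed field $F$, and let $A_d$ denote the
subalgebra of the invariant ring $F[V]^G$ generated by the invariants of
degree at most $d$. Noether \cite{Noether} proved that $F[V]^G=A_{|G|}$ in
characteristic zero. Fleischmann \cite{Fleischmann} and Fogarty
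\cite{Fogarty} extended this to every characteristic $p$ that does not divide
$|G|$. When $p$ divides $|G|$, Richman \cite{Richman} showed that no degree
bound depending only on $G$ exists, so bounds such as that of Symonds
\cite{Symonds} have to grow with $\dim V$. Separating invariants behave
differently. The algebra $A_{|G|}$ separates the orbits in any
characteristic \cite[Section 3.9]{DK}, and so there is a least number
$\beta_{\sep}(G)$ such that the invariants up to that degree separate the
orbits in all representations \cite{KohlsKraft}. Kohls and Sezer
\cite{KohlsSezer} worked out this contrast for the dihedral group $D_{2n}$,
$n$ odd, in characteristic two. Their bound for the generators is about
$(\dim V)/2$ for large $V$, whereas $\beta_{\sep}(D_{2n})=n+1$.

In characteristic $p$ the two notions are linked by the Frobenius map. If
$A_d$ separates the orbits, then for some power $Q$ of $p$ we have
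\begin{equation}\label{goal}
f^Q\in A_d\quad\text{for all } f\in F[V]^G.
\end{equation}
Similarly, Grosshans \cite{Grosshans} proved that Weyl's polarization theorem
remains true up to $p$-power roots. Both statements rest on a general
property of finite bijective morphisms, which gives no information about $Q$.
In particular they leave open whether $Q$ has to grow with $V$, as the
degrees of the generators do. To our knowledge no exponent independent of $V$
has been available. Other modular substitutes for Noether's bound concern the
field of invariants and localizations of $F[V]^G$, see \cite{FKW}.

In this paper we show that the exponent does not grow. Let $P$ be a Sylow
$p$-subgroup of $G$, of order $p^a$. In section \ref{GenSection} we prove that
\eqref{goal} holds for all $V$ with
\[
d=|G|,\quad Q=p^{a(a+3)/2},\qquad\text{and also with}\qquad
d=2|G|-[G:P],\quad Q=|P|^2.
\]
For $P=1$ each of the two statements is the theorem of Fleischmann and
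Fogarty. If $P$ is normal, then $d=|G|$ and $Q=|P|^2$ work together. These
results hold for actions on arbitrary commutative algebras, and for
permutation modules the exponents can be divided by $|P|$. We also show that,
however large $d$ is, the exponent $|P|$ for permutation modules is optimal
for every group, and the exponent $|P|^2$ for algebras is optimal whenever
$P$ is elementary abelian.

In section \ref{SepSection} we deduce that $\beta_{\sep}(G)$ is exactly the
least $d$ for which \eqref{goal} holds with $Q$ independent of $V$. Then we
treat Noether's explicit separating set. Here the universal case is that of
multisymmetric polynomials in $n$ vectors. In characteristic $p\le n$ these
are usually not generated by the elementary ones, so that the symmetric
product differs from the Chow variety of zero-cycles
\cite{Briand,Neeman,Rydh}. We prove that their $p^k$-th powers are
polynomials in the elementary ones as soon as $p^k\ge n$, whatever the
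dimension of the vectors. For finite groups this gives the theorem of
Grosshans with an explicit exponent that does not depend on the number of
copies of $V$.

All upper bounds are proved in the same way. We construct a module over the
invariants of small degree that is generated in small degree and is stable
under multiplication by Frobenius powers, and then we apply a transfer. The
relations that keep the module small are variants of Benson's identity from
the proof of the Fleischmann--Fogarty theorem \cite[Section 3.8]{DK}.
Stability comes from a polarization in which no carry occurs in base $p$. For
other uses of polarization in positive characteristic see \cite{DKW,Knop}.

\section{Notation and Conventions}\label{SetupSection}
Throughout, $F$ is an algebraically closed field of characteristic $p>0$, $G$
is a finite group, and $P$ is a Sylow $p$-subgroup of order $q=p^a$. We count
$1$ as a power of $p$.

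By a \emph{$G$-algebra} we mean a commutative $F$-algebra $S$ on which $G$
acts by algebra automorphisms, together with a $G$-stable subspace $U$ that
generates $S$. Let $S_{\le d}$ be the span of all products of at most $d$
elements of $U$, including the empty product $1$, and put
\[
A_d(S):=F[S^G\cap S_{\le d}].
\]
For $S=F[V]$ we always take $U=V^*$. For subgroups $K\le H\le G$ we have the
transfer $\Tr_K^H:S^K\to S^H$, $s\mapsto\sum_{h\in H/K}hs$. It is
$S^H$-linear and commutes with taking $p$-th powers. We also set
\[
U_H:=S^H\cap S_{\le |H|}.
\]
For a finite set $I$ let $B_I:=F[x_{i,g}\mid i\in I,\ g\in G]$, with the
action $hx_{i,g}=x_{i,hg}$. This is the algebra of polynomial functions on a
free $FG$-module. Its multigrading, with one degree for each $i\in I$, is
preserved by $G$.

\begin{lemma}\label{polar}
Let $Z$ be a subspace of $S$, let $e$ be a power of $p$ and let $0\le b<e$.
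For $y,z\in Z$, the product $y^ez^b$ is a linear combination of powers
$u^{e+b}$ with $u\in Z$.
\end{lemma}

\begin{proof}
Since $b<e$, the coefficient of $t^e$ in
$(z+ty)^{e+b}=(z^e+t^ey^e)(z+ty)^b$ is $y^ez^b$. As $F$ is infinite, each
coefficient is a linear combination of values at elements $t\in F$.
\end{proof}

The next two lemmas are standard. The map $\pi$ in the second one is the
Noether map, compare \cite{FKW,NeuselSezer}.

\begin{lemma}\label{span}
Let $S=F[V]$ for a permutation module $V$, and let $K\le G$. Then
$\Tr_K^G(S^K)$ is spanned by elements $\Tr_H^G(w)$, where $H\le K$ and $w$ is
a product of elements of $U_H$. Moreover, $S^G=\Tr_P^G(S^P)$.
\end{lemma}

\begin{proof}
Choose variables that are permuted by $G$. Then $S^K$ is spanned by the orbit
sums $\Tr_H^K(w)$, where $w$ is a monomial with stabilizer $H$ in $K$. Such a
$w$ is a product of $H$-orbit products of variables, and these lie in $U_H$.
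The last claim holds because $[G:P]$ is invertible in $F$.
\end{proof}

\begin{lemma}\label{lift}
Let $Q$ be a power of $p$. Assume that $f^Q\in A_d(B_I)$ for all $I$ and all
$f\in B_I^G$. Then $f^{qQ}\in A_d(S)$ for every $G$-algebra $S$ and every
$f\in S^G$.
\end{lemma}

\begin{proof}
Write $f$ as a polynomial in finitely many $u_i\in U$, $i\in I$, and define an
equivariant homomorphism $\pi:B_I\to S$ by $x_{i,g}\mapsto gu_i$. Choose
$\tilde f$ with $\pi(\tilde f)=f$. Then $\pi$ sends the invariant
$\Tr_P^G(\prod_{g\in P}g\tilde f)$ to $[G:P]f^q$, and it sends $A_d(B_I)$ into
$A_d(S)$.
\end{proof}

\section{Generating invariants}\label{GenSection}
We begin with the degree bound $|G|$. As in \cite{FleischmannTrace}, we work
modulo transfers from smaller subgroups. In Lemmas \ref{level} and
\ref{double}, $S$ is any $G$-algebra and $A:=A_{|G|}(S)$.

\begin{lemma}\label{level}
Let $H$ be a $p$-subgroup of $G$, let $e:=q/|H|$, and let $w$ be a product of
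elements of $U_H$. Then
\[
\Tr_H^G(w)^e\in A+\sum_{K\lneq H}\Tr_K^G(S^K).
\]
If $P$ is normal in $G$, then $\Tr_H^G(w)^e\in A$.
\end{lemma}

\begin{proof}
Let $J:=\sum_{K\lneq H}\Tr_K^H(S^K)$, which is an ideal of $S^H$. Let $\Omega$
be the set of fixed points of $H$ on $G/P$. Since $H$ is a $p$-group,
$|\Omega|\equiv[G:P]\not\equiv0\pmod p$. For $b\in S^P$ and $\omega=gP$ we
write $\omega b:=gb$. If $\omega\in\Omega$, then $H\le gPg^{-1}$, so
$\omega b\in S^H$. Splitting $G/P$ into $H$-orbits gives
\begin{equation}\label{mackey}
\Tr_P^G(b)\equiv\sum_{\tau\in\Omega}\tau b\pmod J.
\end{equation}

Let $b_\omega\in U_P$ for $\omega\in\Omega$. For each $\tau\in\Omega$ we have
$\prod_{\omega\in\Omega}(\omega b_\omega-\tau b_\omega)=0$, because the factor
with $\omega=\tau$ vanishes. We expand, sum over $\tau$ and use
\eqref{mackey} to get
\begin{equation}\label{benson}
|\Omega|\prod_{\omega\in\Omega}\omega b_\omega\equiv
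-\sum_{\Gamma\subsetneq\Omega}(-1)^{|\Omega\setminus\Gamma|}
\Tr_P^G\Big(\prod_{\omega\in\Omega\setminus\Gamma}b_\omega\Big)
\prod_{\omega\in\Gamma}\omega b_\omega\pmod J.
\end{equation}
The transfers in \eqref{benson} lie in $A$ because $q|\Omega|\le|G|$.

Now consider the elements
\begin{equation}\label{state}
z^{k}\prod_{\omega\in\Gamma}\omega b_\omega\in S^H,\qquad
z\in U_H,\quad k\ge0,\quad\Gamma\subseteq\Omega,\quad b_\omega\in U_P.
\end{equation}
Call such an expression reduced if $k<e$ and $\Gamma\ne\Omega$. Let $M$ be the
sum of $J$ and the $A$-module generated by the reduced expressions.

We claim that $M$ contains all elements \eqref{state}. We use induction on
$(k,|\Gamma|)$ in the lexicographic order. If $\Gamma=\Omega$, then
\eqref{benson} decreases $|\Gamma|$ and keeps $k$. So assume that $k\ge e$ and
that there is some $\omega=gP\in\Omega\setminus\Gamma$. Then $z$ is a root of
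\[
\prod_{h\in gPg^{-1}/H}(T-hz).
\]
This polynomial is monic of degree $e$, and its coefficients lie in
$U_{gPg^{-1}}=\omega U_P$. Hence $z^k=\sum_{j=1}^e(\omega c_j)z^{k-j}$ with
$c_j\in U_P$. Substituting this in \eqref{state} replaces $\Gamma$ by
$\Gamma\cup\{\omega\}$ and decreases $k$. This proves the claim.

Let $y\in U_H$. By Lemma \ref{polar}, the product of $y^e$ and a reduced
expression is a linear combination of elements \eqref{state}. Therefore
$y^eM\subseteq M$. Since $1\in M$, we obtain $w^e\in M$. A reduced expression
lies in $S_{\le|G|}$, because $(e-1)|H|+(|\Omega|-1)q<|G|$. So $\Tr_H^G$ maps
it into $A$, and we conclude that
\[
\Tr_H^G(w)^e=\Tr_H^G(w^e)\in A+\Tr_H^G(J),
\]
which is the first assertion. If $P$ is normal, then $\Omega=G/P$ and
\eqref{mackey} is an equality. In that case the argument works with $0$ in
place of $J$.
\end{proof}

\begin{theorem}\label{NoetherFrob}
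Let $S$ be a $G$-algebra and $f\in S^G$. Put $Q:=p^{a(a+1)/2}$ in general, and
$Q:=q$ if $P$ is normal in $G$. Then $f^{qQ}\in A_{|G|}(S)$. If $S=F[V]$ for a
permutation module $V$, then $f^Q\in A_{|G|}(S)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lift} we may assume that $S=F[V]$ for a permutation module $V$.
If $P$ is normal, the claim follows directly from Lemmas \ref{span} and
\ref{level}. In general, let $R_j$ be the sum of the ideals $\Tr_K^G(S^K)$ of
$S^G$ over all $p$-subgroups $K$ of order at most $p^j$, and let $R_{-1}:=0$.
Then $R_a=S^G$. Since the Frobenius map is additive, the same two lemmas show
for $0\le j\le a$ that the $p^{a-j}$-th power of an element of
$A_{|G|}(S)+R_j$ lies in $A_{|G|}(S)+R_{j-1}$. Applying this for
$j=a,a-1,\dots,0$ gives the exponent $p^{0+1+\dots+a}$.
\end{proof}

For non-normal $P$ we had to apply the Frobenius map again for each order of
subgroups. We can avoid this at the cost of a factor less than two in the
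degree.

\begin{lemma}\label{double}
Let $H$ be a $p$-subgroup of $G$ and let $w$ be a product of elements of
$U_H$. Then $\Tr_H^G(w)^q\in A_{2|G|-[G:P]}(S)$.
\end{lemma}

\begin{proof}
Let $O_1,\dots,O_r$ be the orbits of $P$ on $G/H$, and let $m_i:=|O_i|$. Each
$m_i$ divides $q$, and $|H|\sum_im_i=|G|$. In particular $r|H|\ge[G:P]$. For
$z_1,\dots,z_r\in U_H$ consider the polynomial
\[
\Phi(T_1,\dots,T_r):=\prod_{i=1}^r\prod_{gH\in O_i}(T_i-gz_i).
\]
Its coefficients lie in $S^P\cap S_{\le|G|}$. For $\sigma\in G$ let
$\sigma\Phi$ be obtained by applying $\sigma$ to the coefficients. One of the
sets $\sigma O_i$ contains the coset $H$, so $(\sigma\Phi)(z_1,\dots,z_r)=0$.
Summing over $\sigma\in G/P$ and dividing by $[G:P]$, we find
\begin{equation}\label{relation}
z_1^{m_1}\cdots z_r^{m_r}\in\sum A\,z_1^{k_1}\cdots z_r^{k_r},
\end{equation}
where the sum is over all $(k_1,\dots,k_r)\ne(m_1,\dots,m_r)$ with
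$0\le k_i\le m_i$.

This time we consider the elements
\begin{equation}\label{state2}
u^{k}z_1^{k_1}\cdots z_r^{k_r},\qquad u,z_i\in U_H,\quad k\ge0,\quad
0\le k_i<2m_i.
\end{equation}
Call such an expression reduced if there is an index $i$ with both $k_i<m_i$
and $k<m_i$. Let $M$ be the $A$-module generated by the reduced expressions.

We show by lexicographic induction on $(k,\sum_ik_i)$ that $M$ contains all
elements \eqref{state2}. If $k_i\ge m_i$ for all $i$, then \eqref{relation}
decreases $\sum_ik_i$ and keeps $k$. Otherwise $k_i<m_i$ for some $i$, and we
may assume $k\ge m_i$. By Lemma \ref{polar}, $u^{m_i}z_i^{k_i}$ is a linear
combination of $(m_i+k_i)$-th powers of elements of $U_H$. Since
$m_i+k_i<2m_i$, this gives elements \eqref{state2} with $k-m_i$ in place of
$k$, and the induction is complete.

A reduced expression has $k<q$. So by Lemma \ref{polar} we have
$y^qM\subseteq M$ for all $y\in U_H$, and hence $w^q\in M$. A reduced
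expression is a product of at most $\sum_i(2m_i-1)$ elements of $U_H$, and
\[
|H|\sum_i(2m_i-1)=2|G|-r|H|\le2|G|-[G:P].
\]
As also $|G|\le 2|G|-[G:P]$, the lemma follows by applying $\Tr_H^G$ to $w^q$.
\end{proof}

\begin{theorem}\label{SharpExponent}
Let $S$ be a $G$-algebra, $f\in S^G$ and $d:=2|G|-[G:P]$. Then
$f^{|P|^2}\in A_d(S)$. If $S=F[V]$ for a permutation module $V$, then
$f^{|P|}\in A_d(S)$.
\end{theorem}

\begin{proof}
The second assertion follows from Lemmas \ref{span} and \ref{double}, and it
implies the first by Lemma \ref{lift}.
\end{proof}

Next we show that these exponents cannot be lowered, even if we allow larger
degrees. The following lemma is in the spirit of Richman's lower bounds
\cite{Richman}. The vanishing of invariants at a fixed point of a free module,
on which it rests, is also used in \cite{ElmerKohls}.

\begin{lemma}\label{vanish}
Let $I$ be the disjoint union of $I_0$ and $I_1$, and let $r\in A_d(B_I)$ be
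multihomogeneous of multidegree $(\alpha_i)_{i\in I}$. Assume that more than
$d\sum_{i\in I_0}\alpha_i$ of the numbers $\alpha_i$ with $i\in I_1$ are not
divisible by $q$. Then $r$ becomes zero if we substitute $x_{i,g}=1$ for all
$i\in I_1$ and $g\in G$.
\end{lemma}

\begin{proof}
We may assume that $r$ is a product of orbit sums of monomials of degree at
most $d$. At most $\sum_{i\in I_0}\alpha_i$ factors involve an index from
$I_0$, and each of them involves at most $d$ indices. So there is an
$i\in I_1$ with $q\nmid\alpha_i$ that occurs in none of these factors. Hence
some factor is the orbit sum of a monomial $\mu$ that involves only indices
from $I_1$ and whose $i$-th degree is not divisible by $q$. The stabilizer
$G_\mu$ permutes the variables $x_{i,g}$ freely, so $|G_\mu|$ divides this
degree. Thus $p$ divides $[G:G_\mu]$, and the substitution sends this factor
to $[G:G_\mu]\cdot 1=0$.
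\end{proof}

\begin{theorem}\label{Lower}
Assume that $p$ divides $|G|$, and let $d\ge1$ be arbitrary.
\begin{enumerate}[\rm(a)]
\item There are a free module $V$ and $f\in F[V]^G$ with
$f^{q/p}\notin A_d(F[V])$.
\item If $P$ is elementary abelian, then there are a finitely generated graded
$G$-algebra $S$ and $f\in S^G$ with $f^{q^2/p}\notin A_d(S)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $e:=q/p$ and choose $m>dqe$. For (a) take $I_0=\{0\}$,
$I_1=\{1,\dots,m\}$ and $f=\sum_gx_{0,g}x_{1,g}\cdots x_{m,g}$. Then $f^e$ has
multidegree $(e,\dots,e)$, and the substitution in Lemma \ref{vanish} sends it
to $\sum_gx_{0,g}^e\ne0$. So $f^e\notin A_d(B_I)$.

For (b) put $n:=|G|$. We first study the auxiliary graded algebra
\[
\Lambda:=F[y_{j,g}\mid1\le j\le n,\ g\in G]\big/
(y_{j,g}y_{j,h}\mid 1\le j\le n,\ g\ne h),
\]
with the action $hy_{j,g}=y_{j,hg}$. Its monomials of positive degree are
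permuted freely, so $\Lambda_i$ is a free $FG$-module for $i>0$. It is the
coordinate ring of a product of $n$ unions of coordinate axes, so it is
reduced and Cohen--Macaulay of dimension $n$. The components of
$\Spec\Lambda$ are linear spaces $Z_\gamma$ with coordinates
$y_{j,\gamma(j)}$, one for each map $\gamma:\{1,\dots,n\}\to G$. For scalars
$c_{j,h}\in F$ put
\[
\ell_g:=\sum_{j=1}^n\sum_{h\in G}c_{j,h}\,y_{j,gh}\qquad(g\in G),
\]
so that $h\ell_g=\ell_{hg}$. On $Z_\gamma$ these forms have the coefficient
matrix $(c_{j,g^{-1}\gamma(j)})_{g,j}$, in which each $c_{j,h}$ occurs exactly
once. We can therefore choose the $c_{j,h}$ so that, for every $\gamma$, this
matrix is invertible and the point of $Z_\gamma$ with all $\ell_g=1$ has all
its $n$ coordinates non-zero.

The $\ell_g$ then form a homogeneous system of parameters, hence a regular
sequence. So $\bar\Lambda:=\Lambda/(\ell_g-\ell_1\mid g\in G)$ is
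Cohen--Macaulay of dimension one. The generic point of each of its components
lies on only one $Z_\gamma$, where $\bar\Lambda$ is defined by linear
equations. Thus $\bar\Lambda$ is generically reduced, and hence reduced. The
image $\lambda\in\bar\Lambda$ of $\ell_1$ is an invariant non-zero-divisor. We
claim that
\begin{equation}\label{nolift}
\lambda^e\text{ is not the image of an element of }\Lambda_e^G.
\end{equation}

To prove this we restrict to a generic shifted cyclic subgroup, as in
\cite{Carlson}. Let $g_1,\dots,g_a$ be a basis of $P$, let
$\xi_1,\dots,\xi_a\in F$ be linearly independent over $\mathbb F_p$, and put
$\eta:=\sum_i\xi_i(g_i-1)\in FP$. If $K$ is a proper subgroup of $P$, then the
image of $\eta$ in $F[P/K]\cong F[T_1,\dots,T_b]/(T_1^p,\dots,T_b^p)$ lies in
the radical but not in its square. So we may take it as $T_1$, and $F[P/K]$ is
free over $F[\eta]\cong F[T]/(T^p)$. Let $E\cong FG$ be the span of the
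$\ell_g$. For $0<i<q$ the Koszul complex gives an exact sequence of
$FG$-modules
\[
0\to\textstyle\bigwedge^iE\to\bigwedge^{i-1}E\otimes\Lambda_1\to\dots\to
\Lambda_i\to(\bar\Lambda/\lambda\bar\Lambda)_i\to0.
\]
No subset of $G$ of size $i$ is stable under $P$, so as an $FP$-module
$\bigwedge^iE$ is a direct sum of modules $F[P/K]$ with $K\ne P$. The middle
terms are free over $FG$. Since free $F[\eta]$-modules are injective, it
follows that $(\bar\Lambda/\lambda\bar\Lambda)_i$ is free over $F[\eta]$. The
module $\bar\Lambda_e/F\lambda^e$ has a filtration with these factors for
$1\le i\le e$, so it is free as well. Hence $F\lambda^e$ is a direct summand
of the $F[\eta]$-module $\bar\Lambda_e$, and so
$\lambda^e\notin\eta\bar\Lambda_e$. On the other hand
$\Lambda_e^G\subseteq\eta\Lambda_e$, because $\Lambda_e$ is free over
$F[\eta]$. This proves \eqref{nolift}.

We now construct $S$. Let $I$ be the set of pairs $(j,i)$ with $1\le j\le n$
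and $0\le i\le m$, let $I_0$ consist of the pairs $(j,0)$, and let
$I_1:=I\setminus I_0$. In $B_I$ put
\[
w_{j,g}:=\prod_{i=0}^mx_{(j,i),g},\qquad
L_g:=\sum_{j=1}^n\sum_{h\in G}c_{j,h}\,w_{j,gh}.
\]
Let $\mathfrak a:=(L_g-L_1\mid g\in G)$, let $S:=B_I/\mathfrak a$ with
$U=S_1$, and let $f\in S^G$ be the image of $L_1$. Assume that
$f^{qe}\in A_d(S)$. As $\mathfrak a$ is generated in degree $m+1>d$, there is
an $r\in A_d(B_I)$ with $r\equiv L_1^{qe}\pmod{\mathfrak a}$. Let $\delta_j$ be
the multidegree of $w_{j,g}$. The ideal $\mathfrak a$, the element $L_1$ and
the algebra $A_d(B_I)$ are homogeneous for the grading by
$\mathbb Z^I/\langle\delta_j-\delta_1\mid 1\le j\le n\rangle$. So we may
assume that each multihomogeneous component of $r$ has a multidegree
$\sum_j\alpha_j\delta_j$ with $\sum_j\alpha_j=qe$.

Define an equivariant homomorphism $\varphi:B_I\to\Lambda$ by
$x_{(j,0),g}\mapsto y_{j,g}$ and $x_{(j,i),g}\mapsto1$ for $i\ge1$. Since
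$m>dqe$, Lemma \ref{vanish} shows that $\varphi$ kills each component of $r$
for which some $\alpha_j$ is not divisible by $q$. The image of any other
component is a linear combination of monomials
$\prod_jy_{j,\gamma(j)}^{\alpha_j}$, and these are $q$-th powers. Therefore
$\varphi(r)=s^q$ for some $s\in\Lambda_e$, and $s$ is invariant because
$\Lambda$ is reduced. As $\varphi(L_g)=\ell_g$, the image of $s^q$ in
$\bar\Lambda$ is $\lambda^{qe}$. Since $\bar\Lambda$ is reduced, the image of
$s$ is $\lambda^e$. This contradicts \eqref{nolift}.
\end{proof}

\begin{remark}\label{remark}
The formation of $A_d(S)$ commutes with extension of the ground field, so
Theorems \ref{NoetherFrob} and \ref{SharpExponent} hold over every field of
characteristic $p$. The statements about permutation modules pass to their
direct summands, since the invariant ring of a summand is a graded retract.
If $P$ is normal or has order $p$, then Theorem \ref{NoetherFrob} gives the
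exponents of Theorem \ref{SharpExponent} already in degree $|G|$. We do not
know whether this is so for all groups. We also do not know the optimal
exponent for the class of all linear representations of $G$. By Theorems
\ref{SharpExponent} and \ref{Lower} it lies between $|P|$ and $|P|^2$.
\end{remark}

\section{Separating invariants}\label{SepSection}
Recall that $\beta_{\sep}(G)$ is the least $d$ such that $A_d(F[V])$ separates
the orbits of $G$ on $V$ for every representation $V$. This number can now be
described purely in terms of generation.

\begin{theorem}\label{betaSep}
For $d\ge1$ the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $d\ge\beta_{\sep}(G)$.
\item There is a power $Q$ of $p$ such that $f^Q\in A_d(F[V])$ for every
representation $V$ and every $f\in F[V]^G$.
\item There is a power $Q$ of $p$ such that $f^Q\in A_d(S)$ for every
$G$-algebra $S$ and every $f\in S^G$.
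\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (c) implies (b), and (b) implies (a) because $f$ and $f^Q$ separate
the same points. Assume (a), and let $V_0:=(FG)^{|G|}$. The homogeneous
invariants of positive degree at most $d$ have no common zero on $V_0$ other
than $0$, so $F[V_0]$ is finite over $A_d(F[V_0])$. Hence
$V_0/G\to\Spec A_d(F[V_0])$ is a finite bijective morphism of affine
varieties. For such a morphism, every function on the source has a $p$-power
that is a function on the target \cite[Sublemma A.5.1]{vdK}, see also
\cite[Theorem 6]{Grosshans}. Since $F[V_0]^G$ is finitely generated, a single
exponent $Q_0$ works for all its elements.

A multihomogeneous invariant of degree at most $|G|$ in any $B_I$ involves at
most $|G|$ indices, so it comes from an invariant of $V_0$. Thus the $Q_0$-th
powers of the elements of $A_{|G|}(B_I)$ lie in $A_d(B_I)$. Now (c) follows
from Theorem \ref{NoetherFrob} and Lemma \ref{lift}.
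\end{proof}

\begin{remark}
Let $G=D_{2n}$ with $n\ge3$ odd, and let $p=2$. Each indecomposable module is
trivial or a summand of the regular module, and $\beta_{\sep}(G)=n+1$
\cite{KohlsSezer}. So by Remark \ref{remark}, in every representation the
square of every invariant is a polynomial in the invariants of degree at most
$2n$. By Theorem \ref{betaSep}, degree $n+1$ suffices for some fixed power of
$2$ as the exponent, and degree $n$ does not.
\end{remark}

The exponent in Theorem \ref{betaSep} is not explicit. In the rest of the
paper we give an explicit exponent for Noether's separating set, and we begin
with the universal case. Let the symmetric group $\Sigma_n$ act on
\[
B:=F[x_{i,j}\mid1\le i\le m,\ 1\le j\le n]
\]
through the second index. For $w\in F[x_{1,1},\dots,x_{m,1}]$ let $w_j$ be the
image of $w$ under $x_{i,1}\mapsto x_{i,j}$, and let $e_k(w)$ be the $k$-th
elementary symmetric polynomial in $w_1,\dots,w_n$. The ring $B^{\Sigma_n}$ of
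multisymmetric polynomials is generated by the $e_k(w)$ with $w$ a monomial
\cite[Theorem 1]{Vaccarino}. Let $L$ be the span of $x_{1,1},\dots,x_{m,1}$,
and let $C$ be the subalgebra generated by the $e_k(\ell)$ with $\ell\in L$.
Equivalently, $C$ is generated by the elementary multisymmetric polynomials,
that is, by the coefficients of $\prod_j(T+\sum_it_ix_{i,j})$ as a polynomial
in $T,t_1,\dots,t_m$.

A transfer argument in $B$ reaches only the power sums $e_1(w)$. To reach all
$e_k(w)$ we carry it out in the ring $W_s(B)$ of $p$-typical Witt vectors of
length $s$. We write $[b]$ for the Teichm\"uller representative of $b\in B$.
We need the following analogue of Lemma \ref{polar}.

\begin{lemma}\label{witt}
Let $Q$ be a power of $p$, let $0\le b<Q$, and let $y,z\in L$. Then
$[y]^Q[z]^b$ is a $W_s(F)$-linear combination of elements $[u]^{Q+b}$ with
$u\in L$.
\end{lemma}

\begin{proof}
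Let $B'$ be the perfect closure of $B$, so that $W_s(B)\subseteq W_s(B')$, and
let $y',z'\in B'$ be the $p^s$-th roots of $y,z$. For $\zeta\in F$ we have
$[z'+\zeta y']\equiv[z']+[\zeta][y']$ modulo $pW_s(B')$. As $p^s=0$ in
$W_s(B')$, the two sides have the same $p^s$-th power. Hence
\[
[z+\zeta^{p^s}y]^{Q+b}=([z']+[\zeta][y'])^{p^s(Q+b)}.
\]
Choose $N>p^s(Q+b)$ prime to $p$. Expanding the right hand side and summing
over the $N$-th roots of unity gives
\[
\sum_{\zeta^N=1}[\zeta]^{-p^sQ}\,[z+\zeta^{p^s}y]^{Q+b}
=N\binom{p^s(Q+b)}{p^sQ}[y]^Q[z]^b.
\]
Since $b<Q$, the binomial coefficient is congruent to $1$ modulo $p$. So the
integer on the right is a unit in $W_s(F)$.
\end{proof}

\begin{theorem}\label{Chow}
Let $Q$ be a power of $p$ with $Q\ge n$. Then $f^Q\in C$ for every $m$ and
every $f\in B^{\Sigma_n}$.
\end{theorem}

\begin{proof}
Fix $s$, and let $M\subseteq W_s(B)$ be the $W_s(C)$-module generated by all
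$[\ell]^b$ with $\ell\in L$ and $b\ge0$. The Witt coordinates of a symmetric
integral polynomial in $[\ell_1],\dots,[\ell_n]$ are symmetric polynomials in
$\ell_1,\dots,\ell_n$, so they lie in $C$. In particular
$\prod_j(T-[\ell_j])$ has coefficients in $W_s(C)$. As $[\ell]=[\ell_1]$ is a
root of this polynomial, $M$ is already generated by the $[\ell]^b$ with
$b<n\le Q$. By Lemma \ref{witt} we get $[y]^QM\subseteq M$ for all $y\in L$.
Hence $[w^Q]\in M$ for every monomial $w$ in $x_{1,1},\dots,x_{m,1}$.

Choose $\tau_j\in\Sigma_n$ with $\tau_j(1)=j$. The operator $\sum_j\tau_j$ on
$W_s(B)$ is $W_s(C)$-linear, and it sends $[\ell]^b$ to
$\sum_j[\ell_j]^b\in W_s(C)$. So it maps $M$ into $W_s(C)$. We apply this to
the monomials $w^k$ and let $s$ vary. This gives
\begin{equation}\label{powersum}
\theta_k:=\sum_{j=1}^n[w_j^{kQ}]\in W(C)\qquad\text{for all }k\ge1,
\end{equation}
where $W$ denotes Witt vectors of infinite length.

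Let $E(X):=\exp(\sum_{i\ge0}X^{p^i}/p^i)\in\mathbb Z_{(p)}[[X]]$ be the
Artin--Hasse exponential. We have $1-X=\prod_{p\nmid k}E(X^k)^{-1/k}$, and
\[
\theta=(b_0,b_1,\dots)\longmapsto E(\theta;T):=\prod_{i\ge0}E(b_iT^{p^i})
\]
is a homomorphism from the additive group of $W(B)$ to $1+TB[[T]]$, see
\cite[Chapter V, \S3]{Serre}. Therefore
\[
\prod_{j=1}^n(1-w_j^QT)=\prod_{p\nmid k}E(\theta_k;T^k)^{-1/k},
\]
and this lies in $C[[T]]$ by \eqref{powersum}. Thus $e_k(w)^Q=e_k(w^Q)\in C$
for all $k$. Since the $e_k(w)$ generate $B^{\Sigma_n}$, the theorem follows.
\end{proof}

\begin{remark}
The spectrum of $C$ is the Chow variety of zero-cycles of degree $n$ in affine
$m$-space \cite[Section 8]{Rydh}. So Theorem \ref{Chow} says that a power of
the Frobenius morphism of the symmetric product, independent of $m$, factors
through the Chow variety. The exponent is optimal if $n$ is a power of $p$,
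and optimal up to a factor $p$ in general. Indeed, let $1<p^k\le n$, set
$x_{i,j}=0$ for $j>p^k$, and let a cyclic group of order $p^k$ permute the
remaining indices regularly. The proof of Theorem \ref{Lower}(a) then shows
that $e_1(x_{1,1}\cdots x_{m,1})^{p^{k-1}}\notin C$ for large $m$.
\end{remark}

\begin{theorem}\label{Explicit}
Let $S$ be a $G$-algebra, let $H\le G$ be any subgroup, and put $n:=[G:H]$.
Let $q'$ be the largest power of $p$ dividing $n$, and let $Q\ge n$ be a power
of $p$. Assume that $f\in S^G$ is a polynomial in $u_1,\dots,u_m\in S^H$. Then
$f^{q'Q}$ lies in the subalgebra of $S^G$ generated by the coefficients of
\[
\prod_{g\in G/H}\Big(T+\sum_{i=1}^mt_i\,gu_i\Big)\in S^G[T,t_1,\dots,t_m].
\]
\end{theorem}

\begin{proof}
Let $g_1,\dots,g_n$ represent $G/H$, and define $\pi:B\to S$ by
$x_{i,j}\mapsto g_ju_i$. The subalgebra in question is $\pi(C)$. Write
$f=w(u_1,\dots,u_m)$ with $w\in F[x_{1,1},\dots,x_{m,1}]$. Then
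$\pi(w_j)=g_jf=f$ for all $j$, so $\pi(e_{q'}(w))=\binom{n}{q'}f^{q'}$. This
binomial coefficient is prime to $p$, and $e_{q'}(w)^Q\in C$ by Theorem
\ref{Chow}.
\end{proof}

\begin{remark}
Take $S=F[V]$, $H=1$ and a basis $u_1,\dots,u_m$ of $V^*$. The coefficients in
Theorem \ref{Explicit} are then Noether's invariants, and the least admissible
exponent $qQ$ is smaller than $p\,|P|\,|G|$. For a sum of $k\ge\dim V$ copies
of $V$, Noether's invariants are polarizations of invariants of $\dim V$
copies, see \cite[Lemma 22 and the proof of Theorem 23]{Grosshans}. So for
finite groups Weyl's polarization theorem holds up to this one exponent, for
all $V$ and all $k$. For general $H$ we may let the $u_i$ be generators of
$F[V]^H$. If they have degree at most $\beta$, then the $q'Q$-th power of every
element of $F[V]^G$ lies in $A_{[G:H]\beta}(F[V])$. Thus the relative form of
Noether's bound also holds up to a Frobenius power that depends only on the
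index.
\end{remark}

\end{document}
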